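\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{ipg}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}

\begin{document}

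\title{Injective Modules under Solid Ring Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R$ be a commutative noetherian ring and $S$ an $R$-algebra that contains $R$. We determine exactly when injectivity of the $S$-module $\Hom_R(S,N)$ forces injectivity of the $R$-module $N$: It does so for all $N$ if and only if $\Hom_R(S,R/\p)$ is non-zero for every prime ideal $\p$ in $R$. No vanishing of Ext is required, and $S$ need not be flat, finite, or commutative. For faithfully flat extensions we prove a corresponding criterion over a large class of non-noetherian rings.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $R$ be a commutative ring and $S$ an \emph{extension} of $R$, that is, an $R$-algebra whose structure map is injective. The functor $\Hom_R(S,-)$ takes injective $R$-modules to injective $S$-modules. We say that $S$ \emph{descends injectivity} if, conversely, every $R$-module $N$ with $\Hom_R(S,N)$ injective over $S$ is itself injective.

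Module-finite extensions descend injectivity by a result of Eisenbud~\cite{Eis}. Faithfully flat extensions may fail to: For the ring $\ZZ_p$ of $p$-adic integers one has $\Hom_{\ZZ_{(p)}}(\ZZ_p,\ZZ_{(p)})=0$. Christensen and K\"oksal~\cite{CK} asked when injectivity of $\Hom_R(S,N)$ implies injectivity of $N$. They gave a sufficient condition, which in the improved form due to Christensen and Iyengar~\cite{CI} is that $R$ be noetherian, $S$ be faithfully flat, and $\Ext^n_R(S,N)$ be zero for all $n>0$.

In the $p$-adic example, descent fails for a crude reason: The functor $\Hom_R(S,-)$ kills a non-zero module. We prove that there is no other obstruction.

\begin{main}
Let $S$ be an extension of $R$. Assume that $R$ is noetherian, or that $S$ is faithfully flat and every flat $R$-module has finite projective dimension. Then $S$ descends injectivity if and only if $\Hom_R(S,N)$ is non-zero for every $R$-module $N\ne0$. If $R$ is noetherian, then it suffices to test the modules $N=R/\p$ with $\p$ prime.
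\end{main}

\noindent
This is contained in Theorem~\ref{thm:main}, which also covers finitely presented faithfully flat algebras over arbitrary commutative rings. In the terminology of Hochster~\cite{Hoc}, the noetherian criterion says that $S/\p S$ is \emph{solid} over $R/\p$ for every $\p$. It holds for extensions that are neither finite nor split; see Example~\ref{exa:cusp}.

For noetherian $R$ the Main Theorem is the first of three parallel criteria. The implication ``$\Hom_R(S,N)$ injective $\Rightarrow$ $N$ injective'' holds for all modules $N$ in the left-hand column below if and only if $\Hom_R(S,T)\ne0$ holds for all modules $T$ in the right-hand column.
\[
\begin{array}{l|l}
N & T\\ \hline
\text{arbitrary} & R/\p\\
\text{cotorsion} & \widehat{R}_\m/\q\\
\Ext^n_R(S,N)=0 \text{ for } 0<n\le\dim R & R_\p/\p R_\p
\end{array}
\]
Here $\p$ runs through the prime ideals in $R$, and $\q$ through the prime ideals in the completions of $R$ at maximal ideals; see Theorems~\ref{thm:flat} and~\ref{thm:dim}. It follows that the Ext hypothesis in \cite{CK,CI} is redundant for all faithfully flat $S$ precisely when $R$ is a finite product of complete local rings. Combined with Andr\'e's direct summand theorem~\cite{And}, the criteria show that every integral extension of a complete local ring descends injectivity.
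\begin{equation*}
\ast \ \ast \ \ast
\end{equation*}
The condition that $\Hom_R(S,-)$ kill no non-zero module is known as Olivier's condition~(O). Its relevance to descent of \emph{flatness} goes back to Olivier~\cite{Oli} and to Raynaud and Gruson~\cite[II.1.2]{RG}. The noetherian part of our proof starts, as Eisenbud's does, by comparing $N$ to its injective envelope $E$. His argument rests on $\Hom_R(S,N)$ being essential in $\Hom_R(S,E)$, which is not automatic when $S$ is not finite; Lemma~\ref{lem:key} takes its place. The non-noetherian part uses the resolution of $R$ from~\cite{CK} together with a nilpotence argument of the kind found in \cite[lem.~4.1]{CI} and in Mathew's work on descendable algebras~\cite{Mat}. A different way to avoid the Ext hypothesis was found by Shaul~\cite{Sha}, who proves faithfully flat descent of K-injectivity for complexes whose terms are already injective.

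For noetherian $R$ our answer covers every extension. Outside the noetherian case it is not complete: We do not know if the criterion holds for every faithfully flat extension of every commutative ring.

\section{Injective modules}

\noindent
Throughout, $R$ is a commutative ring and $S$ is an associative unital $R$-algebra. An $S$-module is a left module unless we say otherwise. Local rings are noetherian, and integral extensions are commutative.

\begin{ipg}
\label{basic}
The $S$-action on $\Hom_R(S,N)$ is given by $(sf)(t)=f(ts)$. We write
\[
\varepsilon_N\colon \Hom_R(S,N)\lra N
\]
for evaluation at $1$. As $f(s)=\varepsilon_N(sf)$ holds, every $R$-linear map $S\to N$ takes its values in the image of $\varepsilon_N$. If $S$ is an extension and $N$ is injective, then $\varepsilon_N$ is surjective.

An $R$-module $C$ is \emph{cotorsion} if $\Ext_R^{>0}(L,C)=0$ holds for every flat $R$-module $L$. Let $I$ be an injective $R$-module. The module $\Hom_R(M,I)$ is cotorsion for every $R$-module $M$, and it is injective if $M$ is flat. If $S$ is flat over $R$, then injective $S$-modules are injective over $R$.
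\end{ipg}

\begin{ipg}
\label{solid}
A \emph{solid sequence} for $S$ is a finite sequence $c_1,\ldots,c_n$ in $R$ that generates the unit ideal and admits $R$-linear maps
\[
\varphi_i\colon S\lra R/(c_1,\ldots,c_{i-1})
\quad\text{with}\quad \varphi_i(1)=c_i+(c_1,\ldots,c_{i-1})
\]
for $1\le i\le n$. For every commutative $R$-algebra $R'$, the image of such a sequence in $R'$ is a solid sequence for $R'\otimes_RS$.
\end{ipg}

\begin{lem}
\label{lem:seq}
If $R$ is noetherian and $\Hom_R(S,R/\p)\ne0$ holds for every prime ideal $\p$ in $R$, then there is a solid sequence for $S$.
\end{lem}

\begin{proof}
Suppose that $c_1,\ldots,c_{i-1}$ have been chosen and generate a proper ideal $\fa$. The module $R/\fa$ has an associated prime, so there is a non-zero $R$-linear map $\psi\colon S\to R/\fa$. Choose $t\in S$ with $\psi(t)\ne0$, set $\varphi_i=t\psi$, and let $c_i$ be a representative of $\varphi_i(1)=\psi(t)$. As $c_i$ is not in $\fa$, the process reaches the unit ideal in finitely many steps.
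\end{proof}

The next lemma is the core of the noetherian case. It does not require $R\to S$ to be injective, and that is what allows for an induction.

\begin{lem}
\label{lem:key}
Assume that there is a solid sequence for $S$. Let $N$ be an $R$-module with injective envelope $E$. If\/ $\Hom_R(S,N)$ is a direct summand of the $R$-module $\Hom_R(S,E)$, then the two modules are equal.
\end{lem}

\begin{proof}
We argue by induction on the length of a solid sequence $c_1,\ldots,c_n$. For $n=0$ one has $R=0$. Let $n\ge1$, set $c=c_1$ and $\varphi=\varphi_1$, and write
\[
\Hom_R(S,E)=\Hom_R(S,N)\oplus C\;.
\]
Passing to the submodules annihilated by $c$, one gets
\[
\Hom_{R/(c)}(S/cS,(0:_Ec))=\Hom_{R/(c)}(S/cS,(0:_Nc))\oplus(0:_Cc)\;.
\]
Over $R/(c)$ the module $(0:_Ec)$ is an injective envelope of $(0:_Nc)$, and $c_2,\ldots,c_n$ is a solid sequence for $S/cS$. The induction hypothesis yields $(0:_Cc)=0$. For $f\in\Hom_R(S,E)$ and $j\ge 1$ one therefore has
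\begin{equation}
\label{eq:sat}
c^jf\in\Hom_R(S,N)\ \Longrightarrow\ f\in\Hom_R(S,N)\;.
\end{equation}
It is thus sufficient to prove that $c^3E$ is contained in $N$.

For $e\in E$ define $\varphi_e\in\Hom_R(S,E)$ by $\varphi_e(s)=\varphi(s)e$. If $c^2e$ is in $N$, then $c^2\varphi_e$ is in $\Hom_R(S,N)$, and by \eqref{eq:sat} so is $\varphi_e$. Evaluation at $1$ gives
\begin{equation}
\label{eq:div}
c^2e\in N\ \Longrightarrow\ ce\in N\;.
\end{equation}
Let $\pi$ be the projection of $\Hom_R(S,E)$ onto $\Hom_R(S,N)$ along $C$. Define $R$-linear maps $g\colon E\to N$ and $h\colon E\to E$ by
\[
g(e)=\pi(\varphi_e)(1)\qquad\text{and}\qquad h(e)=ce-g(e)\;.
\]
For $e\in N$ one has $\pi(\varphi_e)=\varphi_e$ and hence $h(e)=0$. In particular $hg$ is zero, so $h^2=ch$ holds.

We claim that $c^2h$ is zero. Assume towards a contradiction that $c^2h(e)\ne0$ holds for some $e\in E$. As $N$ is essential in $E$, there is an $r\in R$ such that the element $y=h(re)$ satisfies $0\ne c^2y\in N$. By \eqref{eq:div} the element $cy$ is in $N$, so one has
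\[
0=h(cy)=ch^2(re)=c^2y\;,
\]
a contradiction. It follows that $c^3e=c^2g(e)$ is in $N$ for every $e\in E$.
\end{proof}

Over a non-noetherian ring the construction in Lemma~\ref{lem:seq} need not terminate. For faithfully flat algebras a homological bound can be used instead.

\begin{ipg}
\label{flat}
Let $S$ be faithfully flat over $R$. It is then an extension, and $S/R$ is a flat $R$-module. Set $F^0=R$, and for $i\ge1$ let $F^i$ be the $i$-fold tensor power of $S/R$. There are exact sequences of flat $R$-modules
\begin{equation}
\label{eq:eta}
0\lra F^i\lra S\otimes_RF^i\lra F^{i+1}\lra0\;.
\end{equation}
We consider the following condition.
\begin{equation}
\label{eq:bound}
\text{There is an integer $d\ge0$ with $\pd_RF^i\le d$ for all $i\ge0$.}
\end{equation}
It holds if every flat $R$-module has finite projective dimension, as one sees by considering $\bigoplus_iF^i$. A flat $\aleph_n$-presented module has projective dimension at most $n+1$; see \cite{GJ,Jen}. Therefore \eqref{eq:bound} also holds, over any $R$, if the $R$-module $S$ is $\aleph_n$-presented for some integer $n\ge 0$. That includes all finitely presented faithfully flat $R$-algebras.
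\end{ipg}

\begin{ipg}
Complexes are indexed homologically, $\Sigma$ is the shift functor, and $\RHom$ is the right derived functor of Hom. Let $L$ be a flat $R$-module of finite projective dimension and $X$ a complex of cotorsion $R$-modules. In the derived category one then has
\begin{equation}
\label{eq:rhom}
\RHom_R(L,X)\cong\Hom_R(L,X)\;.
\end{equation}
Indeed, the cone $P$ of a finite projective resolution of $L$ is a bounded complex, and $\Hom_R(P,X_i)$ is acyclic for every $i$. Hence $\Hom_R(P,X)$ is acyclic.
\end{ipg}

\begin{lem}
\label{lem:syz}
Assume that $S$ is faithfully flat and that \eqref{eq:bound} holds. Let $N$ be an $R$-module. If\/ $\Hom_R(S,N)$ is an injective $R$-module, then so is $\Hom_R(F^{d+2},N)$.
\end{lem}

\begin{proof}
Splice the sequences \eqref{eq:eta} to get a complex
\[
G\;=\;0\lra S\lra S\otimes_RF^1\lra S\otimes_RF^2\lra\cdots
\]
with $S$ in degree $0$, and set $B=\Hom_R(G,N)$. The modules
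\[
B_i\cong\Hom_R(F^i,\Hom_R(S,N))
\]
are injective. For $i\ge1$ left exactness of Hom yields $\Ker\partial^B_i\cong\Hom_R(F^{i+1},N)$.

Let $M$ be an $R$-module and set $X=\Hom_R(M,B)$; it is a complex of cotorsion modules. We prove that $\HH_{d+1}(X)$ is zero. The modules $S\otimes_RF^j$ have finite projective dimension by \eqref{eq:eta}, so \eqref{eq:rhom} and adjointness give
\[
\RHom_R(S\otimes_RF^j,X)\cong\Hom_R(S\otimes_RG,\Hom_R(F^j\otimes_RM,N))\;.
\]
After application of $S\otimes_R-$ each sequence \eqref{eq:eta} is split by the multiplication on $S$. Thus $S\otimes_RG$ is the direct sum of the module $S$ and a contractible complex, and the displayed complex has no homology in positive degrees. The connecting homomorphism
\[
\HH_i(\RHom_R(F^j,X))\lra\HH_{i-1}(\RHom_R(F^{j+1},X))
\]
induced by \eqref{eq:eta} is, therefore, injective for $i\ge1$ and $j\ge0$. Composing $d+1$ of these maps one gets an injective homomorphism
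\[
\delta_X\colon\HH_{d+1}(X)\lra\HH_0(\RHom_R(F^{d+1},X))\;.
\]
The map $\delta_Y$ is defined for every $R$-complex $Y$, and it is natural in $Y$. For $Y=\Sigma^{d+1}R$ its target is $\Ext_R^{d+1}(F^{d+1},R)=0$. Every class in $\HH_{d+1}(X)$ comes from a morphism $\Sigma^{d+1}R\to X$, so $\delta_X$ is the zero map. It follows that $\HH_{d+1}(X)$ is zero.

Now take $M=\Ker\partial^B_{d+1}$. The embedding $M\to B_{d+1}$ is a cycle in $X$ and hence a boundary. That is, the map $B_{d+2}\to M$ induced by the differential has a right inverse. Thus $M\cong\Hom_R(F^{d+2},N)$ is injective.
\end{proof}

\begin{thm}
\label{thm:main}
Let $R$ be a commutative ring and $S$ an extension of $R$. Assume that $R$ is noetherian, or that $S$ is faithfully flat and satisfies \eqref{eq:bound}. The following conditions are equivalent.
\begin{enumerate}
\item[$(i)$] $S$ descends injectivity.
\item[$(ii)$] $\Hom_R(S,N)\ne0$ holds for every $R$-module $N\ne0$.
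\end{enumerate}
If $R$ is noetherian, then they are also equivalent to each of the next two.
\begin{enumerate}
\item[$(iii)$] $\Hom_R(S,R/\p)\ne0$ holds for every prime ideal $\p$ in $R$.
\item[$(iv)$] There is a solid sequence for $S$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume $(i)$ and let $N$ be a module with $\Hom_R(S,N)=0$. Then $N$ is injective, so $\varepsilon_N$ is surjective and $N$ is zero. Thus $(i)$ implies $(ii)$.

Let $R$ be noetherian. Evidently $(ii)$ implies $(iii)$, which implies $(iv)$ by Lemma~\ref{lem:seq}. Assume $(iv)$, let $N$ be a module with $\Hom_R(S,N)$ injective over $S$, and let $E$ be an injective envelope of $N$. The embedding of $\Hom_R(S,N)$ into $\Hom_R(S,E)$ is $S$-linear, so it splits, and by Lemma~\ref{lem:key} it is an equality. The surjective map $\varepsilon_E$ hence takes its values in $N$; that is, $N=E$ holds.

It remains to prove that $(ii)$ implies $(i)$ when $S$ is faithfully flat and satisfies \eqref{eq:bound}. Let $N$ be a module with $\Hom_R(S,N)$ injective over $S$ and hence over $R$. Set $N_i=\Hom_R(F^i,N)$ for $i\ge0$. The module $N_{d+2}$ is injective by Lemma~\ref{lem:syz}, and one has $N_0\cong N$. It suffices to show that $N_i$ is injective if $N_{i+1}$ is injective.

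Apply $\Hom_R(-,N_i)$ to $0\to R\to S\to F^1\to0$ to get an exact sequence
\[
0\lra N_{i+1}\lra\Hom_R(S,N_i)\xrightarrow{\ \varepsilon_{N_i}\ }N_i\;.
\]
The module $\Hom_R(S,N_i)\cong\Hom_R(F^i,\Hom_R(S,N))$ is injective. If $N_{i+1}$ is injective, then so is the image $I$ of $\varepsilon_{N_i}$, and one can write $N_i=I\oplus L$. By \ref{basic} every $R$-linear map $S\to N_i$ takes its values in $I$, so one has $\Hom_R(S,L)=0$. Now $(ii)$ yields $L=0$, and $N_i=I$ is injective.
\end{proof}

\begin{ipg}
The proof that $(iv)$ implies $(i)$ is valid over every commutative ring. In view of \ref{solid} this has the following consequence. If $S$ descends injectivity over a noetherian ring $R$, then $R'\otimes_RS$ descends injectivity over every commutative $R$-algebra $R'$ of which it is an extension, whether or not $R'$ is noetherian.
\end{ipg}

To apply the criterion we use a standard observation.

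\begin{ipg}
\label{finite}
Let $A$ be a noetherian domain with field of fractions $K$, and let $T$ be an $A$-subalgebra of a finite field extension of $K$. If $\Hom_A(T,A)$ is non-zero, then $T$ is a finitely generated $A$-module. Indeed, a non-zero map $\varphi\colon T\to A$ extends to a non-zero $K$-linear form on the field $KT$. For a $K$-basis $t_1,\ldots,t_n\in T$ of that field, the assignment $x\mapsto(\varphi(xt_1),\ldots,\varphi(xt_n))$ embeds $T$ into $A^n$.
\end{ipg}

\begin{exa}
\label{exa:cusp}
Here is a flat local extension that descends injectivity although it is not finite and $R$ is not a direct summand of $S$. Let $(R,\m)$ be the localization of $\QQ[t^2,t^3]$ at $(t^2,t^3)$. Its normalization is $V=\QQ[t]_{(t)}$ and its field of fractions is $K=\QQ(t)$. The polynomial
\[
f=(X^2-t^2)(X-1)+t^2X-t^3\in R[X]
\]
factors over $V$ as $(X-t)g$ with $g=(X+t)(X-1)+t^2$. The discriminant of $g$ is $(1-t)(1+3t)$, so $L=K[X]/(g)$ is a field. The ring $S=(R[X]/(f))_{(\m,X)}$ is faithfully flat over $R$. It is a subring of $K\times L$, as both factors of $f$ lie in $(t,X)$.

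The image of $S$ in $K$ is $V$, and $t^2V$ is contained in $R$, so $\Hom_R(S,R)$ is non-zero. So is $\Hom_R(S,R/\m)$, and by Theorem~\ref{thm:main} the extension descends injectivity.

The image $T$ of $S$ in $L$ contains $(X-1)^{-1}$, whose norm $t^{-2}$ is not integral over $R$. Thus $T$, and hence $S$, is not finite over $R$, and \ref{finite} yields $\Hom_R(T,R)=0$. The kernel of $S\to V$ is a $T$-module, so every $R$-linear map $\varphi\colon S\to R$ factors through $V$. The induced map $V\to R$ is multiplication by $\varphi(1)$, and that rules out $\varphi(1)=1$.
\end{exa}

\section{Cotorsion modules}

\noindent
In the rest of the paper $R$ is noetherian. For a maximal ideal $\m$ the $\m$-adic completion of $R$ is denoted $\widehat R_\m$. We compare descent of injectivity to descent of flatness.

\begin{ipg}
\label{known}
An $R$-algebra $S$ \emph{descends flatness} if an $R$-module $M$ is flat whenever $M\otimes_RS$ is a flat right $S$-module. Every integral extension of a noetherian ring descends flatness. This was asked by Raynaud and Gruson \cite[II.1.4.3]{RG}; it is equivalent to the direct summand conjecture by Ohi~\cite{Ohi}, and hence true by Andr\'e~\cite{And}.

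We also use \cite[rmk.~3.2]{CI}: If $L$ is a faithfully flat $R$-module, $\Hom_R(L,N)$ is injective, and $\Ext_R^{>0}(L,N)=0$ holds, then $N$ is injective.
\end{ipg}

The equivalence of $(ii)$--$(iv)$ below is in essence due to Raynaud and Gruson \cite[II.1.2]{RG}; the point here is the equivalence with $(i)$.

\begin{thm}
\label{thm:flat}
Let $R$ be a commutative noetherian ring and $S$ an extension of $R$. The following conditions are equivalent.
\begin{enumerate}
\item[$(i)$] Every cotorsion $R$-module $N$ with $\Hom_R(S,N)$ injective over $S$ is injective.
\item[$(ii)$] $S$ descends flatness.
\item[$(iii)$] $M\otimes_RS\ne0$ holds for every $R$-module $M\ne0$.
\item[$(iv)$] $\Hom_R(S,\widehat R_\m/\q)\ne0$ holds for every maximal ideal $\m$ in $R$ and every prime ideal $\q$ in $\widehat R_\m$.
\end{enumerate}
\end{thm}

\begin{proof}
$(i)\Rightarrow(ii)$: Let $M\otimes_RS$ be flat over $S$. The $R$-module $N=\Hom_\ZZ(M,\QQ/\ZZ)$ is cotorsion, and $\Hom_R(S,N)\cong\Hom_\ZZ(M\otimes_RS,\QQ/\ZZ)$ is injective over $S$. Thus $N$ is injective, which means that $M$ is flat.

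$(ii)\Rightarrow(iii)$: A module $M$ with $M\otimes_RS=0$ is flat, so it embeds into $M\otimes_RS$.

$(iii)\Rightarrow(iv)$: Set $A=\widehat R_\m$, let $E$ be the injective envelope of its residue field, and set $M=\Hom_A(A/\q,E)$. Matlis duality and adjointness yield
\[
\Hom_R(S,A/\q)\cong\Hom_R(S,\Hom_A(M,E))\cong\Hom_A(M\otimes_RS,E)\;.
\]
This module is non-zero, as $M\otimes_RS$ is non-zero and $E$ is a cogenerator over $A$.

$(iv)\Rightarrow(i)$: Let $N$ be cotorsion with $\Hom_R(S,N)$ injective over $S$. Fix a maximal ideal $\m$ and set $A=\widehat R_\m$. By flatness $T=A\otimes_RS$ is an extension of $A$. For every prime ideal $\q$ in $A$ one has $\Hom_A(T,A/\q)\cong\Hom_R(S,A/\q)\ne0$, so $T$ descends injectivity by Theorem~\ref{thm:main}. The $T$-module
\[
\Hom_A(T,\Hom_R(A,N))\cong\Hom_R(T,N)\cong\Hom_S(T,\Hom_R(S,N))
\]
is injective, so $\Hom_R(A,N)$ is injective over $A$ and hence over $R$. For the faithfully flat module $L=\bigoplus_\m\widehat R_\m$ it follows that $\Hom_R(L,N)$ is injective. As $N$ is cotorsion, it is injective by \ref{known}.
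\end{proof}

\begin{cor}
\label{cor:complete}
For a commutative noetherian ring $R$ the following conditions are equivalent.
\begin{enumerate}
\item[$(i)$] $R$ is a finite product of complete local rings.
\item[$(ii)$] Every extension of $R$ that descends flatness descends injectivity.
\item[$(iii)$] Every faithfully flat extension of $R$ descends injectivity.
\end{enumerate}
\end{cor}

\begin{proof}
If $(i)$ holds, then the modules $R/\p$ are exactly the modules $\widehat R_\m/\q$, so $(ii)$ follows from Theorems~\ref{thm:main} and~\ref{thm:flat}. It is clear that $(ii)$ implies $(iii)$.

Assume $(iii)$, let $\p$ be a prime ideal, and set $A=R/\p$. If $A$ is not local, then there is an $x\in R$ such that neither $x$ nor $1-x$ is a unit in $A$. The extension $S=R_x\times R_{1-x}$ is faithfully flat, and Krull's intersection theorem gives $\Hom_R(S,A)=0$. That contradicts Theorem~\ref{thm:main}, so $A$ is local. Applied to the minimal primes, this shows that $R$ has only finitely many maximal ideals.

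Now take $S=\prod_\m\widehat R_\m$, so that $S/\p S$ is the completion $\widehat A$. By Theorem~\ref{thm:main} there is an $A$-linear map $\varphi\colon\widehat A\to A$ with $c=\varphi(1)\ne0$. It is continuous, so as a map into $\widehat A$ it is multiplication by $c$. As $\widehat A$ is torsion-free over $A$, the map $\varphi$ is injective. Thus $\widehat A$ is finitely generated over $A$, and Nakayama's lemma yields $A=\widehat A$. We have shown that $M\to M\otimes_RS$ is an isomorphism for every $M=R/\p$. As $S$ is flat and $R$ has a finite filtration by such modules, $R=S$ holds.
\end{proof}

Recall that $R$ is a \emph{Nagata ring} if, for every prime ideal $\p$, the integral closure of $R/\p$ in every finite extension of its field of fractions is module-finite.

\begin{cor}
\label{cor:integral}
Let $R$ be a commutative noetherian ring and $S$ an integral extension of $R$.
\begin{enumerate}
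\item[\rm(a)] Every cotorsion $R$-module $N$ with $\Hom_R(S,N)$ injective over $S$ is injective.
\item[\rm(b)] If $R$ is complete local, or a Nagata ring that contains $\QQ$, then $S$ descends injectivity.
\item[\rm(c)] If, for every prime ideal $\p$, all integral extensions of $R/\p$ descend injectivity, then $R$ is a Nagata ring.
\end{enumerate}
\end{cor}

\begin{proof}
By \ref{known} the extension $S$ descends flatness. Part (a) now follows from Theorem~\ref{thm:flat}, and the complete case of (b) from Corollary~\ref{cor:complete}.

Let $R$ be a Nagata ring that contains $\QQ$. Fix a prime ideal $\p$, set $A=R/\p$, and choose a prime ideal $\q$ in $S$ lying over $\p$. The normalized field trace is an $A$-linear map from $S/\q$ to the normalization $\bar A$, and it sends $1$ to $1$. There is a non-zero $c\in A$ with $c\bar A\subseteq A$, so $\Hom_R(S,A)$ is non-zero. Theorem~\ref{thm:main} now completes the proof of (b). Part (c) follows from that theorem and \ref{finite}.
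\end{proof}

The assumption on the characteristic in (b) cannot be omitted. Datta and Murayama~\cite{DM} construct excellent regular domains $R$ of characteristic $p>0$ with $\Hom_R(R^{1/p},R)=0$.

\section{Injective dimension}

\noindent
We close by identifying the extensions for which vanishing of Ext restores descent, as it does in \cite{CK,CI} for the faithfully flat ones. Given the known tests for injectivity, the argument is short.

\begin{ipg}
\label{tests}
The injective dimension $\id_RN$ of a complex is defined as in \cite{AF}, and for a prime ideal $\p$ we set $\kappa(\p)=R_\p/\p R_\p$. We use two results about noetherian rings.

The first is \cite[thm.~1.1]{CI}: If $N$ is an $R$-complex with $\Ext^n_R(\kappa(\p),N)=0$ for all $\p$ and all $n>i$, then $\id_RN\le i$ holds. The second is due to Christensen, Ferraro, and Thompson~\cite{CFT}: If $N$ is an $R$-module and there is an integer $n\ge\dim R$ with $\Ext^n_R(\kappa(\p),N)=0$ for all $\p$, then $\id_RN<n$ holds.
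\end{ipg}

\begin{thm}
\label{thm:dim}
Let $R$ be a commutative noetherian ring and $S$ an extension of $R$. The following conditions are equivalent.
\begin{enumerate}
\item[$(i)$] An $R$-module $N$ is injective if\/ $\Hom_R(S,N)$ is injective over $S$ and $\Ext^n_R(S,N)$ is zero for all integers $n$ with $0<n\le\dim R$.
\item[$(ii)$] $\id_RN=\id_S\RHom_R(S,N)$ holds for every $R$-complex $N$.
\item[$(iii)$] $\Hom_R(S,\kappa(\p))\ne0$ holds for every prime ideal $\p$ in $R$.
\end{enumerate}
\end{thm}

\begin{proof}
Condition $(iii)$ says that the algebra $S\otimes_R\kappa(\p)$ is non-zero for every $\p$. Suppose it is zero for some $\p$. Each $\Tor_n^R(S,\kappa(\p))$ is a module over that algebra and hence zero. Taking $\kappa(\p)$-duals one gets $\Ext_R^n(S,\kappa(\p))=0$ for all $n\ge0$, so $(ii)$ fails. If $(i)$ held, then $\kappa(\p)$ would be injective, which forces $R_\p$ to be a field. But then $S\otimes_R\kappa(\p)=S_\p$ would contain $R_\p\ne0$. Thus each of $(i)$ and $(ii)$ implies $(iii)$.

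Assume $(iii)$, let $N$ be an $R$-complex, and set $X=\RHom_R(S,N)$. Adjointness yields
\begin{equation}
\label{eq:adj}
\Ext^n_R(S\otimes_R\kappa(\p),N)\cong\Ext^n_S(S\otimes_R\kappa(\p),X)\;.
\end{equation}
As $S\otimes_R\kappa(\p)$ is a non-zero vector space over $\kappa(\p)$, the module $\Ext_R^n(\kappa(\p),N)$ is a direct summand of the left-hand side. The first result in \ref{tests} now gives $\id_RN\le\id_SX$. The opposite inequality holds because $\Hom_R(S,-)$ preserves semi-injective complexes. This proves $(ii)$.

To prove $(i)$, set $d=\dim R$ and let $N$ be a module that satisfies the hypotheses. For $d=0$ one has $\kappa(\p)=R/\p$ for all $\p$, so Theorem~\ref{thm:main} applies. For $d=\infty$ the conclusion follows from $(ii)$. Let $d$ be finite and positive. The cone of the morphism $\Hom_R(S,N)\to X$ has homology only in degrees less than $-d$. As $\Hom_R(S,N)$ is injective over $S$, the right-hand side of \eqref{eq:adj} is zero for $1\le n\le d$. Thus $\Ext^n_R(\kappa(\p),N)=0$ holds for all $\p$ and $1\le n\le d$. By the second result in \ref{tests} it holds for all $n\ge1$, and by the first result $N$ is injective.
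\end{proof}

\begin{exa}
The range in condition $(i)$ cannot be shortened. Let $k$ be a field and $d\ge1$, and set
\[
R=k[[x_1,\ldots,x_d]]\qquad\text{and}\qquad S=k\times R_{x_1}\times\cdots\times R_{x_d}\;.
\]
This extension satisfies condition $(iii)$. One has $\Ext^n_R(R_{x_i},R)=0$ for all $n$, as $R$ is complete, and $\Ext_R^n(k,R)=0$ for $n<d$. Thus $\Ext^n_R(S,R)$ is zero for $0\le n<d$, while $R$ is not an injective $R$-module.
\end{exa}

\end{document}
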